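\documentstyle[aps,twocolumn]{revtex}

\begin{document}

\draft

\title{Analytic theory of the collective oscillations of two colliding Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Two condensates held in harmonic traps a large distance $y_0$ apart can be made to collide once per period. We prove that the coupled three-dimensional Gross-Pitaevskii equations then reduce to independent evolutions interrupted by explicit phase kicks, with an error bound valid for any populations and for kicks of any fixed strength. The center-of-mass frequency shift is proportional to $a_{12}N_2\,y_0^{-3/2}$, and we obtain its Thomas-Fermi coefficient in closed form. For a small transferred fraction the existing point-particle formula is asymptotically too large by a factor 1.72, and the mean-field loss of amplitude is quadratic in the number of collisions. For the $m_f=1,2$ states of $^{87}$Rb the collisions resonantly drive a quadrupole mode of the parent condensate.
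\end{abstract}

Mixtures of Bose-Einstein condensates have served as probes of interatomic forces ever since two hyperfine states of $^{87}$Rb were condensed together \cite{myatt}. Most work concerns clouds that overlap permanently. Their relative motion can be strongly damped \cite{hall}, and their small oscillations give access to scattering lengths and equations of state \cite{small}. The opposite situation was realized at LENS by Maddaloni {\it et al.} \cite{lens}. They transferred part of a $|F=2,m_f=2\rangle\equiv|2\rangle$ condensate to the state $|2,1\rangle\equiv|1\rangle$, whose trap has a distant minimum. The new condensate swings away and meets its parent again at each upper turning point. These collisions raised the oscillation frequency by 6.4(3)\%, damped the motion, and amplified the shape oscillations of the parent.

The theory of this system has remained mostly numerical. Two-dimensional Gross-Pitaevskii (GP) simulations gave a shift of 5.4\%, with a roughly logarithmic dependence on the product of the population $N_2$ and the mutual scattering length $a_{12}$ \cite{lens}. They were later compared with data at other trap frequencies \cite{modugno2}, and three-dimensional simulations showed the importance of elastic scattering for the damping \cite{band}. The only analytic result for the shift that we know of is due to Modugno {\it et al.} \cite{modugno1}, who computed the period of a classical point particle entering a frozen condensate. That model leaves out the size and self-interaction of the moving cloud and the response of the parent. It cannot describe damping or shape oscillations.

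Here we derive the effect of the collisions from the three-dimensional GP equations, in the limit of a large trap displacement $y_0$. We prove that each collision imprints an explicit phase on both condensates, and we bound the error. Three consequences follow: {\it (i)} the frequency shift is linear in $a_{12}$ and falls as $y_0^{-3/2}$, with a coefficient that we compute for any transferred fraction; {\it (ii)} the amplitude lost by a small fraction grows quadratically with the number of collisions; {\it (iii)} a quadrupole mode of the parent is resonantly driven. The idea of treating a fast collision as instantaneous is familiar for solitons, which cross at full speed \cite{solitons}. The power $-3/2$ and the associated integral kernel are known in force microscopy, where a rigid tip grazes a surface at its turning point \cite{giessibl}. What we add is their derivation for two deformable condensates, the control of the error, and the resulting laws.

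We use units $\hbar=m=\omega_{\perp1}=1$ and normalize both wave functions to one. They obey
\begin{equation}
i\partial_t\Psi_i=\Big[-\frac{\nabla^2}{2}+V_i+\sum_{j=1,2}G_{ij}|\Psi_j|^2\Big]\Psi_i ,
\label{gp}
\end{equation}
with $G_{ij}=4\pi a_{ij}N_j$, $G_{ii}\ge0$, and
\begin{eqnarray}
V_1&=&{\textstyle\frac12}\,[x^2+y^2+\lambda^2z^2],\nonumber\\
V_2&=&{\textstyle\frac12}\,\Omega^2[x^2+(y-y_0)^2+\lambda^2z^2].
\end{eqnarray}
In Ref.~\cite{lens} one has $\Omega=\sqrt2$ and $\lambda=0.0766$, and both components start with the ground-state profile of $N=N_1+N_2$ atoms in $V_2$.

The large oscillation is removed exactly by passing to the frame of the classical orbit \cite{dobson}:
\begin{eqnarray}
\Psi_1&=&e^{-iyy_0\sin t+\frac i4y_0^2\sin2t}\,\phi_1({\bf r}-y_0\cos t\;{\bf e}_y,t),\nonumber\\
\Psi_2&=&\phi_2({\bf r}-y_0{\bf e}_y,t).
\end{eqnarray}
Let $u=(\phi_1,\phi_2)$ and $n_i=|\phi_i|^2$, and let $h_i$ be the oscillator Hamiltonians centered at the origin. Equation (\ref{gp}) becomes
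\begin{equation}
\dot u=X(u)+B(d(t),u),\qquad d(t)=y_0(1-\cos t),
\label{mov}
\end{equation}
where $X_i=-i(h_i+G_{ii}n_i)\phi_i$ and
\begin{eqnarray}
B_1&=&-iG_{12}\,n_2({\bf r}-d\,{\bf e}_y)\,\phi_1,\nonumber\\
B_2&=&-iG_{21}\,n_1({\bf r}+d\,{\bf e}_y)\,\phi_2 .
\end{eqnarray}

Consider first the non-interacting case $B=0$, and call $U(t)$ the corresponding nonlinear evolution. We measure states with the norms $\|u\|_s^2=\sum_i\|h_i^{s/2}\phi_i\|^2_{L^2}$, for even $s\ge4$. They control $r^\alpha\partial^\beta\phi_i$ in $L^2$ for $|\alpha|+|\beta|\le s$. The evolution $U(t)$ exists for all times and keeps each of these norms bounded on bounded time intervals \cite{carles}. Since the nonlinearity is polynomial, $U(t)$ depends smoothly on the initial state. It is also smooth in $t$, each time derivative costing two units of $s$.

In the interacting case the clouds meet at the times $t_k=2\pi k$. The duration and the strength of a collision are measured by
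\begin{equation}
\eta=y_0^{-1/2},\qquad \kappa=\eta\,\max(|G_{12}|,|G_{21}|).
\end{equation}
We define the states entering and leaving the $k$th collision by $u_k^\pm=U(\mp\pi)u(t_k\pm\pi)$, so that $u_{k+1}^-=U(2\pi)u_k^+$ exactly. We also define the kick $Ku=(e^{-iS_1}\phi_1,e^{-iS_2}\phi_2)$, where
\begin{eqnarray}
S_1({\bf r})&=&G_{12}\int_{-\infty}^{\infty}\!d\tau\;n_2({\bf r}-{\textstyle\frac12}y_0\tau^2{\bf e}_y),\nonumber\\
S_2({\bf r})&=&G_{21}\int_{-\infty}^{\infty}\!d\tau\;n_1({\bf r}+{\textstyle\frac12}y_0\tau^2{\bf e}_y).
\label{kick}
\end{eqnarray}
The half kick $K_{1/2}$ has $S_i/2$ in place of $S_i$.

Our main result is the following. {\it Fix $\Omega$, $\lambda$, $G_{11}$, $G_{22}$, a smooth and rapidly decreasing $u(0)$, and numbers $s$, $k_{\rm max}$, $\kappa_0$. There is a constant $C$ such that, for all sufficiently large $y_0$ and all mutual couplings with $\kappa\le\kappa_0$,}
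\begin{eqnarray}
\|u_0^+-K_{1/2}\,u(0)\|_s&\le&C\kappa\eta,\label{b0}\\
\|u_k^+-Ku_k^-\|_s&\le&C\kappa\eta\,(\kappa+\eta)\label{b1}
\end{eqnarray}
{\it for $1\le k\le k_{\rm max}$.} The phases $S_i$ need not be small. At fixed scattering lengths $\kappa\propto\eta$, so a kick is of order $\eta$ and its error is of order $\eta^3$.

The proof uses two estimates on $B$. For the first, write $d=y-(y-d)$ in $B_1$ and $d=(y+d)-y$ in $B_2$. Any power of $d$ is then converted into polynomial weights on the two wave functions. Hence, for every $p$,
\begin{equation}
\|B(d,u)\|_s\le C\,(\kappa/\eta)\,(1+d)^{-p},
\label{e1}
\end{equation}
provided $u$ is bounded in a sufficiently high norm. The derivatives of $B$ with respect to $d$ and $u$ obey the same bound.

The second estimate requires no higher norm of the unknown solution. If $\|u\|_s$ and $\|u'\|_{s+2}$ are bounded and $\delta=u-u'$, then
\begin{equation}
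{\rm Re}\,\big(\delta,B(d,u)-B(d,u')\big)_s\le \frac{C\kappa}{\eta(1+d)}\,\|\delta\|_s^2 .
\label{e2}
\end{equation}
To see this, write the first component of the difference as $-iG_{12}[n_2\delta_1+(n_2-n_2')\phi_1']$, with the densities displaced by $d$. We use the Sobolev product rule $H^a\cdot H^b\subset L^2$, valid for $a,b\ge0$ and $a+b>3/2$. Before the displacement, it bounds $n_2$ and $yn_2$ in $H^s$ by $C$, and $n_2-n_2'$ and $y(n_2-n_2')$ by $C\|\delta\|_s$. The identity $d=y-(y-d)$ then bounds the second term by $C\|\delta\|_s/(1+d)$.

In the first term $n_2$ is real, so only the commutator $[h_1^{s/2},n_2]\delta_1$ contributes to (\ref{e2}). This is a sum of products $(\partial^\alpha n_2)\,r^\beta\partial^\mu\delta_1$ with $|\alpha|\ge1$ and $|\alpha|+|\beta|+|\mu|\le s$. Multiply by $d$, and attach $y-d$ to the first factor and $y$ to the second. The factors then lie in $H^{s-|\alpha|}$ and $H^{|\alpha|-1}$, and the product rule applies because $s-1>3/2$. The second component is treated in the same way, which proves (\ref{e2}). For $X$ the linear part drops out, and the analogous bound is $C\|\delta\|_s^2$.

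Now set $\tau=t-t_k$, with $|\tau|\le\pi$, and $d_0=y_0\tau^2/2$. On this interval $d\ge2y_0\tau^2/\pi^2$ and $0\le d_0-d\le C\tau^2d$. In particular
\begin{equation}
\int_{-\pi}^{\pi}\frac{|\tau|^j\,d\tau}{(1+d)^p}\le C\eta^{j+1}\qquad(2p>j+1).
\label{e3}
\end{equation}
Let $w$ solve $\dot w=B(d_0,w)$ with $w(-\pi)=u_k^-$. This equation leaves the densities unchanged, so $w$ differs from $u_k^-$ only by the phases (\ref{kick}), integrated from $-\pi$ to $\tau$. These phases and their spatial derivatives are uniformly $O(\kappa)$. Thus $w=u_k^-+O(\kappa)$, and (\ref{e1}) gives $w(\pi)=Ku_k^-+O(\kappa\eta^2)$.

The function $U(\tau)w(\tau)$ solves Eq.~(\ref{mov}) up to the residual
\[
DU(\tau)\,B(d_0,w)-B(d,U(\tau)w),
\]
where $DU$ is the derivative with respect to the initial state. By (\ref{e1}) the residual is at most $C(\kappa/\eta)|\tau|(1+d)^{-p}$, and by (\ref{e3}) its time integral is $O(\kappa\eta)$. The growth rate in (\ref{e2}) has integral $O(\kappa_0)$. Gronwall's inequality therefore gives
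\begin{equation}
\|u(t_k+\tau)-U(\tau)w(\tau)\|_s\le C\kappa\eta
\label{e4}
\end{equation}
as long as the left side is below one. For large $y_0$ it cannot reach one, so the solution exists and obeys (\ref{e4}) on the whole interval. The same argument started at $\tau=0$ proves (\ref{b0}). Each collision costs finitely many units of $s$. As all norms of $u(0)$ are finite, the estimate can be iterated up to $k_{\rm max}$.

To obtain the sharper bound (\ref{b1}), put $v=U(-\tau)u(t_k+\tau)$. It satisfies $\dot v=\tilde B(\tau,d,v)$, where $\tilde B=DU(-\tau)B(d,U(\tau)v)$. This function equals $B$ at $\tau=0$, and it obeys (\ref{e1}) together with its derivatives. Since $v=w+O(\kappa\eta)$ and $w=u_k^-+O(\kappa)$, Taylor's formula gives
\begin{eqnarray}
\dot v-\dot w&=&\tau\,(\partial_\tau\tilde B)(0,d(\tau),u_k^-)\nonumber\\
&&+\frac{\kappa}{\eta(1+d)^p}\,O(\kappa\eta+\kappa|\tau|+\tau^2).
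\end{eqnarray}
The first term is odd in $\tau$ and integrates to zero. By (\ref{e3}) the remainder integrates to $O(\kappa^2\eta+\kappa\eta^2)$. Since $v(\pm\pi)=u_k^\pm$, this completes the proof.

The result extends to longer times for a dilute probe, by which we mean $N_1\to0$ with a stationary parent. Then $G_{11}=G_{21}=0$, and $U$ preserves every norm of $\phi_1$. Applying (\ref{e2}) to all collisions at once gives a Gronwall factor $e^{Ck\kappa}$. The constant in (\ref{b1}) is therefore uniform for $k\kappa\le\kappa_0$. At fixed $a_{12}$ this covers a number of collisions of order $\sqrt{y_0}$.

We now extract the center-of-mass motion of $|1\rangle$. Write its mean position and momentum as $Y+iP=Ae^{-i(t+\theta)}$. Then
\begin{equation}
Ae^{-i\theta}=y_0+\zeta,\qquad \zeta=e^{it}\langle y+ip_y\rangle_1 ,
\end{equation}
where $\langle\cdots\rangle_i$ is the average in $\phi_i$. Let $A_k$, $\theta_k$, $\zeta_k$ be the values at $t_k+\pi$. The evolution $U$ conserves $\zeta$, and a kick changes it by $-i\langle\partial_yS_1\rangle_1$. The phase gained in one collision is therefore
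\begin{equation}
\Delta\theta\equiv\theta_k-\theta_{k-1}=\frac{\langle\partial_yS_1\rangle_1+O(\kappa\eta(\kappa+\eta))}{y_0}.
\label{slip}
\end{equation}
The frequency shift over that period is $\delta\omega/\omega_{\perp1}=\Delta\theta/2\pi$.

The change of amplitude follows from energy conservation. At $t_k\pm\pi$ the mutual energy is negligible by (\ref{e1}). The total energy is then $N_1[E_1+(A^2-|\zeta|^2)/2]+N_2E_2$, where $E_i$ is the GP energy per atom of $\phi_i$. A kick raises $E_i$ by
\[
W_i={\textstyle\frac12}\langle|\nabla S_i|^2\rangle_i-\int{\bf j}_i\cdot\nabla S_i\,d^3r ,
\]
where ${\bf j}_i$ is the incoming current. Consequently
\begin{eqnarray}
y_0(A_{k-1}-A_k)&=&W_1+\frac{N_2}{N_1}W_2-\frac{|\zeta_k|^2-|\zeta_{k-1}|^2}{2}\nonumber\\
&&+\,O(\kappa\eta(\kappa+\eta)).
\label{loss}
\end{eqnarray}
For a dilute probe the parent is a static potential and the $W_2$ term is absent.

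At fixed scattering lengths the leading term of (\ref{slip}) can be evaluated with the non-interacting densities at $t_k$. For the preparation of Ref.~\cite{lens} these are even functions, with real Fourier transforms $\hat n_i$. Inserting
\[
\int d\tau\,e^{-iq_yy_0\tau^2/2}=\sqrt{\frac{2\pi}{|q_y|y_0}}\;e^{-i(\pi/4)\,{\rm sgn}\,q_y}
\]
into (\ref{kick}), we find
\begin{equation}
\frac{\delta\omega}{\omega_{\perp1}}=\frac{2\sqrt\pi\,a_{12}N_2}{y_0^{3/2}}\!\int\!\frac{d^3q}{(2\pi)^3}\,|q_y|^{1/2}\hat n_1\hat n_2+O(y_0^{-2}).
\label{shift}
\end{equation}
This holds for any populations and any repulsive self-interactions.

Equations (\ref{slip})--(\ref{shift}) involve no approximation beyond GP theory. To put them in closed form we use the Thomas-Fermi (TF) approximation and neglect the axial motion, which requires $2\pi k\lambda\ll1$. The initial profile is a parabola with radii $R$ and $Z=R/\lambda$, where $a_{22}N=\Omega^2R^4Z/15$. Without collisions each cloud dilates radially by a factor $b_i$ \cite{scaling}, with
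\begin{equation}
b_i^2=\cos^2\omega_{\perp i}t+\frac{a_{ii}N_i\,\Omega^2}{a_{22}N\,\omega_{\perp i}^2}\,\sin^2\omega_{\perp i}t .
\end{equation}
Thus $|1\rangle$ reaches every collision with its initial radius $R$, however strongly it breathes in between. The parent has radius $bR$, where $b^2=1-(N_1/N)\sin^2(2\pi k\Omega)$.

The slice at $z=Z\xi$ has line density $(15/16Z)(1-\xi^2)^2$, radius $R_i=b_iR\sqrt{1-\xi^2}$, and form factor $8J_2(qR_i)/(qR_i)^2$. For each slice the angular integral in (\ref{shift}) equals $2\sqrt\pi\,\Gamma(\frac34)/\Gamma(\frac54)$. The radial one is a Weber-Schafheitlin integral \cite{watson},
\begin{equation}
\int_0^\infty\frac{J_2(q)J_2(bq)}{b^2q^{5/2}}\,dq=\frac{\Gamma(\frac54)}{2^{7/2}\Gamma(\frac74)}\,F(b^2),
\end{equation}
with $F(b^2)={}_2F_1(\frac54,-\frac34;3;b^2)$. Collecting the factors, and setting $\epsilon=R/y_0$ and $\gamma=a_{12}N_2/(a_{22}N)$, we obtain
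\begin{equation}
\frac{\delta\omega}{\omega_{\perp1}}=\frac{\sqrt2}{3\pi}\,\gamma\,\Omega^2\epsilon^{3/2}\,\chi F(b^2).
\label{tf}
\end{equation}
The factor $\chi=\frac{15}{16}\int_{-1}^1(1-\xi^2)^{11/4}d\xi=0.887$ comes from the sum over slices. For the uniform cylinder simulated in Refs.~\cite{lens,modugno1} it is replaced by one.

For $N_1\ll N$ we have $F(1)=0.654$ and $\chi F(1)=16\sqrt2/39$, so that
\begin{equation}
\frac{\delta\omega}{\omega_{\perp1}}=\frac{32}{117\pi}\,\frac{a_{12}}{a_{22}}\,\Omega^2\Big(\frac{R}{y_0}\Big)^{3/2}.
\label{tf0}
\end{equation}
This can be compared with the point-particle period of Ref.~\cite{modugno1}, derived for $a_{12}=a_{22}$ and $\Omega^2=2$:
\begin{eqnarray}
T&=&\pi+2\arcsin\frac{1-\epsilon}{\sqrt{1+2\epsilon^2}}+2\,{\rm arcosh}(1+\epsilon)\nonumber\\
&=&2\pi-\frac{4\sqrt2}{3}\,\epsilon^{3/2}+O(\epsilon^{5/2}).
\label{point}
\end{eqnarray}
Its leading term is Eq.~(\ref{tf}) with $\chi F$ replaced by one. For widely separated traps it thus overestimates the shift by $39/(16\sqrt2)=1.72$, or by 1.53 for a cylinder. This error persists as $y_0\to\infty$, because the moving cloud remains as large as its parent.

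No logarithm appears in (\ref{tf}). The shift is linear in $a_{12}$, and at fixed $N_1/N$ it grows as $R^{3/2}\propto N^{3/10}$. At low atom numbers the profiles are instead Gaussian, with the oscillator lengths $a_\perp$ and $a_z$ of $V_2$. Equation (\ref{shift}) then gives
\begin{equation}
\frac{\delta\omega}{\omega_{\perp1}}=\frac{\Gamma(\frac34)}{2^{1/4}\pi^{3/2}}\,\Omega^2\,\frac{a_{12}N_2}{a_z}\Big(\frac{a_\perp}{y_0}\Big)^{3/2},
\end{equation}
which is linear in $N_2$ as well.

For a dilute probe the sequence of kicks can be summed to all orders in $a_{12}$. The radial oscillator evolution over one period is the identity. Apart from a phase that depends only on $z$, the state after $k$ collisions is therefore
\begin{equation}
\phi_1=e^{-i(k+\frac12)S_1}\,\phi_1(0).
\label{sum}
\end{equation}
The density is the same at each collision, so (\ref{tf0}) holds even when the imprinted phase is large.

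To evaluate $S_1$ we measure $x,y$ in units of $R$ and $z$ in units of $Z$, and put $c=(1-x^2-z^2)^{1/2}$. Inside the cloud $S_1=\gamma\Omega^2R^2\sqrt{2\epsilon}\;\sigma$, where
\begin{eqnarray}
\sigma&=&\int_0^{\sqrt{c+y}}\big[c^2-(y-\xi^2)^2\big]\,d\xi\nonumber\\
&=&{\textstyle\frac4{15}}\,(c+y)^{3/2}(3c-2y).
\end{eqnarray}
Its derivatives are $\partial_x\sigma=-2x\sqrt{c+y}$ and $\partial_y\sigma=\frac23(c-2y)\sqrt{c+y}$. We average with the weight $(15/8\pi)(c^2-y^2)$, integrating first over $|y|<c$. The remaining integrals are $\int c^p\,dx\,dz=2\pi/(p+2)$ and $\int x^2c^p\,dx\,dz=2\pi/[(p+2)(p+4)]$. This yields
\begin{eqnarray}
&&\langle\partial_y\sigma\rangle=\frac{32\sqrt2}{117},\qquad
\langle x\partial_x\sigma\rangle=2\langle y\partial_y\sigma\rangle=-\frac{64\sqrt2}{385},\nonumber\\
&&\langle(\partial_x\sigma)^2\rangle=\frac5{12},\qquad
\langle(\partial_y\sigma)^2\rangle=\frac5{18}.
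\label{av}
\end{eqnarray}
The first average gives $\Delta\theta=\frac{64}{117}\gamma\Omega^2\epsilon^{3/2}$, an independent check of (\ref{tf0}).

Summing (\ref{loss}) with the state (\ref{sum}) shows that $y_0(A_0-A_k)$ equals $k(k+1)/2$ times the variance of $\nabla S_1$. The axial part of this variance is smaller by a factor $\lambda^2$. Hence, to leading order,
\begin{eqnarray}
1-\frac{A_k}{A_0}&=&\Big(\frac{25}{36}-\frac{2048}{13689}\Big)\gamma^2\Omega^4\epsilon^3\,k(k+1)\nonumber\\
&=&1.82\,(\Delta\theta)^2\,k(k+1).
\label{damp}
\end{eqnarray}
The initial mean-field decay is thus quadratic in $k$, and it is fixed by the frequency shift with no other parameter.

The self-interaction of $|1\rangle$ does not suppress this coherent transfer of energy. Let ${\bf r}_\perp=(x,y)$, $Q=\langle r_\perp^2\rangle_1$ and $D=\int{\bf r}_\perp\cdot{\bf j}_1\,d^3r$. For purely radial motion both $Q$ and $D$ have period $\pi$ under $U$, at any interaction strength \cite{rosch}. A kick leaves $Q$ unchanged and adds $-\langle{\bf r}_\perp\cdot\nabla S_1\rangle_1$ to $D$. At the collision times we therefore have $\langle{\bf r}_\perp\rangle_1=0$ and $Q=2R^2/7$, while the increments of $D$ accumulate.

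The trap energy at these times is fixed by $Q$. The interaction energy cannot fall below its initial value, since the parabola minimizes $\int n_1^2$ at given $Q$ and line density. The flow energy relative to the center of mass is at least $D^2/2Q$, by the Cauchy-Schwarz inequality. In the TF approximation the internal energy thus rises by at least $D^2/2Q$. For weak kicks and $b\simeq1$, Eq.~(\ref{av}) gives
\begin{equation}
\frac{D^2}{2Q}=0.435\,\gamma^2\Omega^4R^2\epsilon\,(k+{\textstyle\frac12})^2 .
\end{equation}
The dilute probe has 0.545 in place of 0.435. The radial breathing mode alone therefore absorbs 80\% of that energy, whatever the value of $a_{11}$.

The range of validity of these results deserves comment. First, the bounds (\ref{b0}) and (\ref{b1}) are proved for $y_0\to\infty$ with fixed initial clouds. We have not proved that they are uniform in the TF limit or as $\lambda\to0$. A dimensional estimate suggests that the true expansion parameter is $\gamma\Omega^2\epsilon$, the displacement of an atom during a collision in units of $R$.

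Second, the experiment of Ref.~\cite{lens} has $\epsilon\simeq0.37$ and $2\pi\lambda\simeq0.5$, so it lies outside the asymptotic regime. Averaged over four collisions, Eq.~(\ref{tf}) gives 3.6\% there, or 4.0\% for a cylinder, against the simulated 5.4\%. The full point-particle formula gives 4.8\% and is closer at this value of $\epsilon$, despite its incorrect limit. A plausible higher-order correction to (\ref{tf}) is the retreat of the turning point as the amplitude decays \cite{gap}. At the same $\epsilon$, Eq.~(\ref{damp}) considerably overestimates the simulated damping. A quantitative test calls for a weaker trap or a stronger state-dependent gradient.

Third, GP theory omits elastic scattering, which contributes much of the damping observed at LENS \cite{band}. Its probability scales as $a_{12}^2N_2$. It can therefore be reduced at fixed $G_{ij}$ by using more atoms and smaller scattering lengths.

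We turn finally to the parent condensate, working to first order in $N_1/N$. By (\ref{sum}) it receives the same kick at every collision,
\[
S_2=\gamma'\Omega^2R^2\sqrt{2\epsilon}\;\sigma(x,-y,z),\qquad \gamma'=\frac{a_{12}N_1}{a_{22}N}.
\]
In linear TF hydrodynamics the moment $M=\langle x^2-y^2\rangle_2$ obeys $\ddot M+2\Omega^2M=0$ between kicks \cite{stringari}. According to (\ref{av}), each kick changes $\dot M$ by
\[
-2\langle x\partial_xS_2-y\partial_yS_2\rangle_2=\frac{128}{385}\,\gamma'\Omega^2R^2\sqrt\epsilon .
\]
After $k$ collisions we then have
\begin{equation}
\frac{M}{\langle x^2+y^2\rangle_2}=\frac{64}{55}\,\frac{\Omega}{\sqrt2}\,\gamma'\sqrt\epsilon\;{\sum_{j=0}^{k}}{}'\sin[\sqrt2\,\Omega(t-t_j)],
\end{equation}
where the prime gives weight $1/2$ to the term $j=0$. The sum is bounded unless $\sqrt2\,\Omega$ is an integer.

For the states $m_f=2$ and $m_f=1$ the ratio of the magnetic moments imposes $\Omega=\sqrt2$. The quadrupole frequency is then exactly twice the unperturbed collision frequency, and
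\begin{equation}
\frac{M}{\langle x^2+y^2\rangle_2}=\frac{64}{55}\,\frac{a_{12}N_1}{a_{22}N}\sqrt{\frac{R}{y_0}}\;(k+{\textstyle\frac12})\sin2\omega_{\perp1}t .
\label{quad}
\end{equation}
This growth continues while the deformation and the accumulated phase $\theta_k$ remain small. The radial breathing mode of the parent, at $2\sqrt2\,\omega_{\perp1}$, is off resonance. Its response to the collisions never exceeds $1/|\sin(2\sqrt2\,\pi)|=1.95$ times that to a single kick.

The mode analysis of Refs.~\cite{lens,modugno1} was restricted to the two axially symmetric modes, and to our knowledge the resonance (\ref{quad}) has not been pointed out. For the LENS parameters its leading term amounts to 0.09 per collision, which makes it a natural candidate for the enhancement reported there. It could be identified by imaging along $z$, since the two radial widths should oscillate in opposite phase.

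In summary, we have reduced the periodic collisions of two condensates to an explicit sequence of phase kicks, with a proved error bound. The reduction gives the asymptotic frequency shift, which replaces the logarithmic and point-particle estimates and provides a direct calibration of $a_{12}N_2$ for widely separated traps. It also gives a parameter-free relation between shift and damping, and a resonance condition for the shape oscillations. Open problems are an error bound uniform in the TF limit, the higher orders in $R/y_0$, and the saturation of the resonances after many collisions.

\begin{references}
\bibitem{gap} The overlap of two equal TF profiles at a distance $\xi R\le2R$ is proportional to $f(\xi)=1-\frac74\xi^2+\frac{35}{32}\xi^3-\frac7{64}\xi^5+\frac3{512}\xi^7$. If the turning point falls short of the parent's center by $\xi_0R$, Eq.~(\ref{slip}) gives a shift proportional to $-\int_{\xi_0}^2f'(\xi)(\xi-\xi_0)^{-1/2}d\xi=\ell^{7/2}(2-\frac{14}9\ell+\frac4{11}\ell^2-\frac4{143}\ell^3)$, with $\ell=2-\xi_0$. This is 27\% larger at $\xi_0=0.3$ than at $\xi_0=0$. The damping time of 170~ms simulated in Ref.~\cite{modugno1} corresponds to a retreat of about $0.13R$ per period.
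\end{references}

\end{document}
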